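\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\PP}{\mathbf P}
\newcommand{\EE}{\mathbf E}
\newcommand{\dd}{\mathrm d}
\newcommand{\eps}{\varepsilon}
\newcommand{\PA}{\mathrm{PA}}
\newcommand{\Nor}{\mathcal N}
\newcommand{\sS}{\mathsf S}
\newcommand{\sD}{\mathsf D}
\newcommand{\sC}{\mathsf C}

\begin{document}

\title[The hopcount in preferential attachment graphs]{The hopcount in scale-free\\ preferential attachment graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study first passage percolation on the preferential attachment graph with parameters $m\geq2$ and $\delta\in(-m,0)$, whose degree exponent $\tau=3+\delta/m$ lies in $(2,3)$. The edge weights are independent, with a density that behaves like $t^{\beta-1}$ at zero for some $\beta>0$. In this explosive regime the weight of the optimal path between two typical vertices is known to stay bounded as the graph grows. The number of edges on that path, called the hopcount, had not been determined.

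We prove that the hopcount satisfies a central limit theorem, with explicit centring and variance of order $\log n$, and that it is asymptotically independent of the weight. For exponential weights the centring and variance are
\[
\frac{4(\tau-2)}{3\tau-5}\log n
\qquad\text{and}\qquad
\frac{8(\tau-2)\bigl(4(\tau-2)^2+(\tau-1)^2\bigr)}{(3\tau-5)^3}\log n .
\]
They differ from each other, and from their common value in the configuration model. The reason is that the optimal path passes from hub to hub through young vertices, and each such pair of edges multiplies the remaining passage time by a beta random variable.
\end{abstract}
\maketitle

\section{Introduction and overview}

\subsection{Optimal paths in scale-free networks}
Give the edges of a connected graph independent positive weights, and join two uniformly chosen vertices by the path of least total weight. The two basic statistics of this path are its weight $W_n$ and its number of edges $H_n$, where $n$ is the number of vertices. The second is called the \textbf{hopcount}. If the weights are transmission times for an infection, then $H_n$ is the length of the chain of transmissions by which one vertex infects the other.

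We are interested in graphs whose degrees follow a power law with exponent $\tau\in(2,3)$. Their graph distances are of order $\log\log n$. The branching process that describes the neighbourhood of a vertex has infinite mean, and if small weights are not too rare it explodes in finite time. In that case $W_n$ does not grow with $n$, as the optimal path runs through vertices of ever larger degree along ever lighter edges.

For the configuration model with exponential weights, Bhamidi, van der Hofstad and Hooghiemstra \cite{BHH10} proved that $H_n$ is nevertheless much larger than the graph distance. It is asymptotically normal, with mean and variance both equal to
\begin{align}\label{eq:CM}
\frac{2(\tau-2)}{\tau-1}\log n .
\end{align}
The standard model for how power laws arise in networks is preferential attachment \cite{BA}. Jorritsma and Komj\'athy \cite{JK} studied first passage percolation on such graphs with $\tau\in(2,3)$, and divided the weight distributions into a conservative and an explosive class. In the conservative class they obtained asymptotics for the weight and results on the hopcount. In the explosive class, which contains the exponential law, they showed that $W_n$ converges in distribution. To our knowledge, not even the order of $H_n$ was known in this class.

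\subsection{Goal of the present article}
We answer the following questions for every weight density with power-law behaviour at zero.
\begin{enumerate}
\item \textbf{Size.} How does $H_n$ grow? Graph distances in preferential attachment graphs are twice those in the configuration model \cite{DMM}. Is the hopcount doubled too?
\item \textbf{Fluctuations.} Is $H_n$ asymptotically normal, and do its mean and variance agree for exponential weights, as they do in \eqref{eq:CM}?
\item \textbf{Dependence on the weight.} Does $W_n$ carry any information about the fluctuations of $H_n$?
\end{enumerate}

\subsection{Overview of our main results}
Theorem \ref{thm:main} gives a central limit theorem for $H_n$, with explicit constants and with asymptotic independence from $W_n$. For exponential weights, Corollary \ref{cor:exp} shows that the hopcount exceeds \eqref{eq:CM} by a factor strictly between $1$ and $2$, and that the limiting variance is strictly larger than the mean.

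The proof follows the lightest path from a typical vertex to the oldest vertices of the graph. We call this path the \textbf{spine}, and we index it by the passage time that remains. A direct edge between two hubs is almost never light enough to be used, so the spine moves between hubs through young vertices attached to both. Over these double steps the logarithm of the remaining time is approximately a random walk, and the hopcount is a first passage time for that walk.

Two further ideas join the spines from the two endpoints without a description of how they meet. Theorem \ref{thm:light} shows that very light geodesics have very few edges. A resampling argument then shows that the optimal path agrees with the two spines except on very light geodesics.

\subsection{Overview of this article}
Section \ref{sec:results} contains the statements and a discussion of earlier work. In Section \ref{sec:foundations} we introduce a branching process and compute the probability that it reaches the oldest vertices in a short time. Section \ref{sec:spine} proves a central limit theorem for its spine. Theorem \ref{thm:light} is proved in Section \ref{sec:light}, and Theorem \ref{thm:main} in Section \ref{sec:join}.

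\section{Main results and further discussion}\label{sec:results}

\subsection{The graph and its weights}
Fix an integer $m\geq2$ and a real number $\delta\in(-m,0)$. We use the sequential preferential attachment graph $\PA_n$ on $[n]=\{1,\ldots,n\}$. The graph $\PA_2$ consists of $m$ edges between $1$ and $2$. Each vertex $k\geq3$ arrives with $m$ edges and attaches them one at a time. Each edge goes to $j<k$ with probability proportional to $\delta$ plus the current degree of $j$. The degree exponent is $\tau=3+\delta/m$.

Every edge receives an independent weight with distribution function $F$ and density $f$. We assume that for some $\beta,c_f,\eta_0>0$,
\begin{align}\label{eq:f}
f(t)=c_ft^{\beta-1}\bigl(1+O(t^{\eta_0})\bigr)\ \text{ as }t\downarrow0,
\qquad \sup_{t\geq x}f(t)<\infty\ \text{ for all }x>0 .
\end{align}
This covers the exponential, gamma and Weibull laws, and the uniform law on $[0,1]$. A \textbf{geodesic} is a path of least weight between its endpoints, and geodesics are almost surely unique. Let $u$ and $v$ be independent uniform vertices. Write $W_n$ for the weight and $H_n$ for the number of edges of the geodesic from $u$ to $v$.

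Set
\begin{align*}
\theta:=\frac{3-\tau}{\tau-1},\qquad a:=\frac{2\beta(\tau-2)}{3-\tau},\qquad \rho:=a+2\beta=\frac{2\beta}{3-\tau}.
\end{align*}
Let $B$ have the Beta$(a,2\beta)$ distribution. With $\psi$ denoting the digamma function, the mean and variance of $-\log B$ are
\begin{align*}
\mu:=\psi(\rho)-\psi(a),\qquad \sigma^2:=\psi'(a)-\psi'(\rho).
\end{align*}
We write $\Nor$ for the standard normal law, and `with high probability' means with probability tending to one as $n\to\infty$.

\subsection{Main results}

\begin{thm}\label{thm:main}
Let $m\geq2$ and $\delta\in(-m,0)$, and assume \eqref{eq:f}. Define
\begin{align*}
\kappa_1:=\frac{2\theta}{\beta\mu},\qquad \kappa_2:=\frac{4\theta\sigma^2}{\beta\mu^3},\qquad
\widehat H_n:=\frac{H_n-\kappa_1\log n}{\sqrt{\kappa_2\log n}} .
\end{align*}
Then $\widehat H_n$ converges in distribution to $\Nor$. Moreover, $(W_n)$ is tight and is asymptotically independent of $\widehat H_n$: for every bounded continuous $\varphi$ and every half-line $I\subset\mathbb R$,
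\begin{align*}
\EE\bigl[\varphi(W_n)\mathbf 1\{\widehat H_n\in I\}\bigr]-\Nor(I)\,\EE[\varphi(W_n)]\longrightarrow0 .
\end{align*}
\end{thm}

When $\beta=1$ we have $\mu=a^{-1}+(a+1)^{-1}$ and $\sigma^2=a^{-2}+(a+1)^{-2}$, which gives the following.

\begin{corollary}\label{cor:exp}
For exponential weights, and whenever $\beta=1$, Theorem \ref{thm:main} holds with
\begin{align*}
\kappa_1=\frac{4(\tau-2)}{3\tau-5},\qquad
\kappa_2=\frac{8(\tau-2)\bigl(4(\tau-2)^2+(\tau-1)^2\bigr)}{(3\tau-5)^3}.
\end{align*}
\end{corollary}

The ratio of $\kappa_1$ to the constant in \eqref{eq:CM} is $2(\tau-1)/(3\tau-5)$. Both this ratio and $\kappa_2/\kappa_1$ decrease from $2$ to $1$ as $\tau$ increases from $2$ to $3$. For example, $m=2$ and $\delta=-1$ give $\kappa_1=4/5$ and $\kappa_2=104/125$, whereas both constants equal $2/3$ in the configuration model with the same exponent.

Our second result holds for all geodesics at once. The quantity $n^{-\theta/(2\beta)}$ in it is the scale of the distances between the oldest vertices.

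\begin{thm}\label{thm:light}
Under the same assumptions, for every $q>0$ there is $q'>0$ such that, with high probability:
\begin{enumerate}
\item[(a)] every geodesic of weight at most $\log n$ has at most $(\log n)^{q'}$ edges;
\item[(b)] every geodesic of weight at most $n^{-\theta/(2\beta)}(\log n)^q$ has at most $(\log\log n)^{q'}$ edges;
\item[(c)] any two vertices $i,j\leq(\log n)^q$ are joined by a path of weight at most $n^{-\theta/(2\beta)}(\log n)^{q'}$.
\end{enumerate}
\end{thm}

\subsection{Where the constants come from}
The following heuristic is not used in the proofs. Suppose that an edge to an old vertex leads to explosion within a further time $t$ with probability $\Phi(t)$. A hub of degree $d$ has about $d$ young neighbours, and each has another edge to an old vertex. So the hub explodes by time $t$ with probability about $1-\exp\{-c\,d\,(F*F*\Phi)(t)\}$. Averaging over the size-biased degree gives
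\begin{align*}
\Phi\approx\mathrm{const}\cdot(F*F*\Phi)^{\tau-2},
\end{align*}
which is solved by a multiple of $t^a$. Given remaining time $t$ at one hub, the remaining time $s$ at the next then has density proportional to $s^{a-1}(t-s)^{2\beta-1}$. In other words, it has the law of $tB$. The remaining time must fall from order one to order $n^{-\theta/(2\beta)}$, which takes about $\theta\log n/(2\beta\mu)$ double steps from each of the two endpoints.

\subsection{Related work}
The closest results are those of \cite{BHH10} and \cite{JK} described above. The proof in \cite{BHH10} uses the memoryless property of the weights and independent offspring numbers, neither of which is available here. That paper also predicts, for the configuration model, that non-trivial powers of exponential weights give a central limit theorem with unequal mean and variance. In our model the inequality appears already for exponential weights. For configuration models with finite-variance degrees and general weights see \cite{BHH17}, and for the weight in the infinite-variance case see \cite{BHK}. Komj\'athy \cite{Kom} lists the generations of individuals in explosive branching processes as an open problem, with the hopcount as motivation.

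We rely on the P\'olya urn representation of Berger, Borgs, Chayes and Saberi \cite{BBCS}, in the form given in \cite[Theorem 5.10]{vdH}; see also \cite{GHHR}. Our branching process is a finite version of their P\'olya point tree. The use of young vertices to connect hubs goes back to Dommers, van der Hofstad and Hooghiemstra \cite{DHH}. Counting paths that avoid the oldest vertices is a standard tool \cite{DMM,EM}.

For Markov Galton--Watson trees with infinite mean, Harris, Johnston and Pardo \cite{HJP} decompose the density of the explosion time along the lineage that explodes first. They show that births on this spine are asymptotically homogeneous in the logarithm of the remaining time. Lemmas \ref{lem:two} and \ref{lem:renewal} apply this technique to a multitype process with general weights. The resampling in Lemma \ref{lem:gap} is a version of the isolation lemma \cite{MVV} and of the winner-gap estimate of Beier and V\"ocking \cite{BV}.

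We treat only the sequential model and weights satisfying \eqref{eq:f}. In particular, we make no claim about explosive weight distributions that are flatter at zero than every power.

\section{Fixed-time properties of the urn and the branching process}\label{sec:foundations}

\subsection{A word on notation}
Write $L:=\log n$ and
\begin{align*}
\gamma:=\frac1{\tau-1},\qquad\chi:=1-\gamma,\qquad\alpha:=\tau-2=\frac\chi\gamma .
\end{align*}
Then $\theta=2\gamma-1=1-2\chi$, $a=2\beta\chi/\theta=\alpha\rho$ and $\rho=2\beta\gamma/\theta$. The letters $c,C,\eta$ denote positive constants that do not depend on $n$ and may change from line to line. They may depend on $m,\delta,F$ and on the environment defined below. We always take $n$ large, and round down non-integer indices.

Write $(F*G)(t)=\int_0^tG(t-s)f(s)\,\dd s$, and let $F_l$ be the distribution function of a sum of $l$ weights. By \eqref{eq:f} we have $F(t)\asymp(t\wedge1)^\beta$, and hence
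\begin{align}\label{eq:Ffacts}
F(s+t)\leq C(F(s)+F(t)),\qquad f(t)\leq\frac{CF(t)}{t\wedge1},\qquad
F_l(t)\leq\frac{(Ct^\beta)^l}{\Gamma(\beta l+1)}\leq\Bigl(\frac{Ct}{l}\Bigr)^{\beta l}.
\end{align}
The density of $F_2$ satisfies $f_2(t)=c_2t^{2\beta-1}(1+O(t^\eta))$ at zero, for some $c_2>0$.

\subsection{The P\'olya urn}
Let $(\zeta_j)_{j\geq2}$ be independent, where $\zeta_j$ has the Beta$(m+\delta,(2j-3)m+(j-1)\delta)$ law. We call this sequence the \textbf{environment}. Set $S_0=0$, $S_k=\prod_{j=2}^k(1-\zeta_j)^{-1}$ and $w_j=S_j-S_{j-1}$, so that $w_1=1$. Define
\begin{align*}
p_j:=\frac{w_j}{S_n},\qquad d_j:=np_j,\qquad s_k:=\sum_{j<k}p_j .
\end{align*}
Each vertex $k\geq2$ has $m$ \textbf{slots}, one for each edge it arrives with. The urn representation \cite{BBCS}, \cite[Theorem 5.10]{vdH} says that $\PA_n$ may be generated as follows: \emph{given the environment, the slots choose their targets independently, and a slot of $k$ chooses $j<k$ with probability $p_j/s_k$.}

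For $J\leq n$ and $y\geq0$, define
\begin{align*}
\Pi_J(y):=\sum_{j\leq J}p_j(1-e^{-d_jy}),\qquad\Pi:=\Pi_n .
\end{align*}

\begin{lemma}\label{lem:env}
For almost every environment the following hold, uniformly in $n$.
\begin{enumerate}
\item[(a)] We have $S_k\asymp k^\chi$, and $s_k=(k/n)^\chi(1+O(k^{-\eta}))$ for $2\leq k\leq n$. Also
\[
cj^{-1-2/(m+\delta)}\leq w_j\leq Cj^{-\gamma}\log(2j),\qquad \sum_{j>J}w_j^2\leq CJ^{-\theta}\quad(J\geq1).
\]
\item[(b)] For $1/n\leq x\leq1/2$,
\begin{gather*}
\sum_{j\leq nx}p_j\asymp x^\chi,\qquad \sum_{j>nx}p_jd_j\leq Cx^{-\theta},\qquad \sum_{j>nx}\frac{p_j}{s_j}\leq C\log\frac1x,\\
\frac1n\sum_{k>nx}s_k^{-2}=\frac1\theta+O(x^\theta+n^{-\eta}).
\end{gather*}
\item[(c)] We have $\Pi(y)\leq Cy^\alpha$ for all $y\geq0$. There is $C_0>0$ such that
\[
\Pi(y)=C_0y^\alpha\bigl(1+O(y^\eta+(n^\gamma y)^{-\eta})\bigr),\qquad n^{-\gamma}\leq y\leq1 .
\]
\item[(d)] We have $\sum_{j\leq J}p_je^{-d_jy}\leq J/(ny)$. If $J\geq1$ and $y\geq Cn^{-\gamma}$, then $\Pi_J(y)\geq c\min\{(J/n)^\chi,y^\alpha\}$.
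\end{enumerate}
\end{lemma}

\begin{proof}
Write $\zeta_j=G_j/(G_j+G_j')$ with independent gamma variables, the $G_j$ having shape $m+\delta$. By the Borel--Cantelli lemma and the law of the iterated logarithm, almost surely
\begin{gather*}
cj^{-2/(m+\delta)}\leq G_j\leq C\log j,\qquad G_j'=(2m+\delta)j+O(j^{2/3}),\\
\sum_{j\leq k}G_j=(m+\delta)k+O(k^{2/3}),\qquad\sum_{j\leq k}G_j^2\leq Ck .
\end{gather*}
Thus $\zeta_j=G_j(1+O(j^{-1/3}))/((2m+\delta)j)$. Summation by parts gives $\log S_k=\chi\log k+\mathrm{const}+O(k^{-1/4})$. Since $w_j=\zeta_jS_j$, there is $c_1>0$ with
\begin{align}\label{eq:w}
w_j=c_1G_jj^{-\gamma}(1+O(j^{-1/4})).
\end{align}
This proves (a). Part (b) follows from (a), using $p_jd_j\asymp n^\theta w_j^2$ and $p_j/s_j=S_j/S_{j-1}-1\leq C\log(S_j/S_{j-1})$.

For (c), consider $\sum_jG_jj^{-\gamma}(1-e^{-zG_jj^{-\gamma}})$. Comparison with an integral shows that its mean is $c'z^\alpha+O(1)$ for some $c'>0$. Its variance is bounded in $z$, because $2\gamma>1$. Chebyshev's inequality at the points $z=l^{2/\alpha}$, the Borel--Cantelli lemma and monotonicity show that the sum is $c'z^\alpha+O(z^{\alpha/2})$ almost surely. Now use \eqref{eq:w}. The terms with $j\leq z^{1/(2\gamma)}$ contribute $O(z^{\alpha/2})$, and the error in \eqref{eq:w} changes each remaining term by a factor $1+O(z^{-\eta})$. So for some $c_0>0$,
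\begin{align*}
\Pi_\infty(z):=\sum_{j\geq1}w_j(1-e^{-zw_j})=c_0z^\alpha(1+O(z^{-\eta})),\qquad z\to\infty .
\end{align*}
Also $\Pi_\infty(z)\leq Cz$ for all $z$. With $z=ny/S_n$, part (a) gives $0\leq\Pi_\infty(z)/S_n-\Pi(y)\leq Cy$. Since $\chi(1+\alpha)=\alpha$, part (c) follows.

The first bound in (d) holds because $d_je^{-d_jy}\leq1/y$. It implies $\Pi_J(y)\geq c(J'/n)^\chi-J'/(ny)$ for every integer $1\leq J'\leq J$. Take $J'=\min\{J,\lfloor c''ny^{1/\gamma}\rfloor\}$ with $c''$ small.
\end{proof}

From now on we fix an environment satisfying Lemma \ref{lem:env}, and all probabilities are conditional on it. We prove Theorems \ref{thm:main} and \ref{thm:light} for the conditional law. The constants $\kappa_1,\kappa_2,q'$ will not depend on the environment, so the theorems as stated follow by bounded convergence.

\subsection{The branching process}
Set
\begin{align*}
h:=\lceil L^4\rceil,\qquad\eps_J:=(J/n)^{\theta/(2\beta)},\qquad\eps:=\eps_h ,
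\end{align*}
so that $\sum_{j\leq h}p_j\asymp\eps^a$ and $\eps^\rho=(h/n)^\gamma$.

\begin{definition}[The branching process and its spine]\label{def:bp}
Each individual has a label in $[n]$ and either $m$ or $m-1$ free slots. Individuals with label at most $h$ are \textbf{terminal} and have no children. An individual with label $j>h$ has children of two kinds, all chosen independently.
\begin{enumerate}
\item Each free slot produces one \textbf{slot child}. This child has label $i<j$ with probability $p_i/s_j$, and has $m$ free slots.
\item For each $k>j$ there is a Poisson$(mp_j/s_k)$ number of \textbf{Poisson children} with label $k$. Each uses a uniformly chosen slot to attach to its parent, and its other $m-1$ slots are free.
\end{enumerate}
The edges have independent weights with law $F$. The birth time $\mathsf t_x$ of an individual $x$ is its weighted distance from the root. Its \textbf{remaining time} $V_x$ is the least weight of a path from $x$ to a terminal individual in its subtree. We write $V$ for the remaining time of the root, and call the path that attains it the \textbf{spine}.
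\end{definition}

For fixed $n$ the mean offspring numbers are bounded, so finitely many individuals are born in any bounded time. A line of slot children always reaches a terminal individual. Hence $V$ is finite, and the spine is almost surely unique.

Let $E_{j,r}(t)$ be the probability that $V\leq t$ when the root has label $j$ and $r$ free slots. Write $\PP_j$ for the law of the process when $r=m$. Define
\begin{align*}
\Phi_J:=\sum_{j\leq J}p_jE_{j,m},\qquad\Phi:=\Phi_n,\qquad
\Psi:=\frac1n\sum_{k>h}\frac{E_{k,m-1}}{s_k},\qquad y:=mF*\Psi .
\end{align*}
For $j>h$, the branching property gives
\begin{align}\label{eq:E}
1-E_{j,r}=(1-O_j)^re^{-Y_j},\qquad O_j:=\frac{F*\Phi_{j-1}}{s_j},\qquad Y_j:=\frac{md_j}n\sum_{k>j}\frac{F*E_{k,m-1}}{s_k}.
\end{align}
All the functions $E_{j,r},O_j,Y_j$ are nondecreasing, and $O_j\leq F$ and $Y_j\leq d_jy$.

\subsection{The probability of a short remaining time}
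Let $\mathrm B(\cdot,\cdot)$ denote the beta function and put $c_*:=m(m-1)/\theta$. Define $A,b>0$ by
\begin{align}\label{eq:Ab}
A=C_0b^\alpha,\qquad b=c_*c_2\mathrm B(a+1,2\beta)A=c_*c_2\,\alpha\,\mathrm B(a,2\beta)A .
\end{align}
We use the error function and the cut-off
\begin{align*}
\omega(t):=t^\eta+(\eps/t)^\eta,\qquad\xi(t):=t^{\beta/\theta}.
\end{align*}

\begin{proposition}\label{prop:phi}
There is $t_*>0$ such that, uniformly in $\eps\leq t\leq t_*$,
\begin{gather}
\Phi(t)=At^a(1+O(\omega(t))),\label{eq:phi}\\
\sum_{j>h}p_jO_j(t)\leq Ct^{a+\eta},\qquad\Phi(t)-\Phi_{n\xi(t)}(t)\leq Ct^{a+\eta},\label{eq:small}\\
y(t)\leq bt^\rho(1+C\omega(t)),\qquad Y_j(t)\geq d_jbt^\rho(1-C\omega(t))\quad\text{for }h<j\leq n\xi(t).\label{eq:y}
\end{gather}
\end{proposition}

\begin{proof}
Throughout, $\eps\leq t\leq t_*$ with $t_*$ small.

\emph{Step 1: an upper bound on the order.}
Split the following sums at the label $nt^{2\beta/\theta}$ and use Lemma \ref{lem:env}:
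\begin{align}
\sum_{j>h}p_jO_j(t)&\leq F(t)\sum_{j>h}p_j\min\Bigl\{1,\frac{\Phi(t)}{s_j}\Bigr\}\leq Ct^\beta\Bigl(t^a+\Phi(t)\log\frac1t\Bigr),\label{eq:O}\\
\frac1n\sum_{k>h}\frac{\min\{1,d_ky(t)\}}{s_k}&\leq Ct^\rho+Cy(t)\log\frac1t .\nonumber
\end{align}
By \eqref{eq:E} we have $E_{j,r}\leq1-e^{-d_jy}+rO_j$. Therefore
\begin{align}
\Phi(t)&\leq C\eps^a+\Pi(y(t))+m\sum_{j>h}p_jO_j(t),\label{eq:up1}\\
\Psi(s)&\leq\Bigl(\frac{c_*}m+Cn^{-\eta}\Bigr)(F*\Phi)(s)+Ct^\rho+Cy(t)\log\frac1t,\qquad s\leq t.\label{eq:up2}
\end{align}
Since $y(t)\leq Ct^\beta\Psi(t)$, the last term of \eqref{eq:up2} at $s=t$ can be absorbed on the left. This gives $y(t)\leq Ct^{2\beta}(\Phi(t)+t^a)$. Inserting this in \eqref{eq:up1}, we see that $X=\Phi(t)/t^a$ satisfies $X\leq C+C(X+1)^\alpha+\frac12(X+1)$. Hence
\begin{align*}
\Phi(t)\leq Ct^a,\qquad y(t)\leq Ct^\rho .
\end{align*}
Now \eqref{eq:O} gives the first bound in \eqref{eq:small}. The second follows from it, because $y(t)\sum_{j>n\xi(t)}p_jd_j\leq Ct^{\rho-\beta}=Ct^{a+\beta}$.

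\emph{Step 2: a lower bound on the order.}
If $k>n/2$ then $E_{k,m-1}\geq O_k\geq F*\Phi_{n/2}$. So $Y_j(t)\geq d_jF_2(t/2)\Phi_{n/2}(t/2)$ for $h<j\leq n/2$. Terminal labels give $\Phi_{n/2}\geq c\eps^a$ at all times, so that $F_2(t/2)\Phi_{n/2}(t/2)\geq c(h/n)^\gamma$. Thus Lemma \ref{lem:env}(d) applies, and yields
\begin{align*}
t^{-a}\Phi_{n/2}(t)\geq c\bigl((t/2)^{-a}\Phi_{n/2}(t/2)\bigr)^\alpha .
\end{align*}
The function $s^{-a}\Phi_{n/2}(s)$ is bounded below on $(0,\eps]$, and $\alpha<1$. By induction over dyadic intervals, $\Phi(s)\geq cs^a$ for all $s\leq t_*$.

\emph{Step 3: a closed equation.}
Let $y_*:=c_*F_2*\Phi$. By Steps 1 and 2, $y_*(t)\asymp t^\rho$. Any negative power of $n$ is $O(t^\eta)$, since $t\geq\eps$. So \eqref{eq:up2} gives
\begin{align}\label{eq:yup}
y(t)\leq y_*(t)+Ct^{\rho+\eta}.
\end{align}
For $k>n\xi(t)$ and $s\leq t$, we have $E_{k,m-1}(s)\geq(m-1)(1-mF(t))O_k(s)$. By \eqref{eq:small} and monotonicity, we also have $\Phi_{k-1}(s)\geq\Phi(s)-Ct^{a+\eta}$. With Lemma \ref{lem:env}(b), this gives
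\begin{align}\label{eq:ylow}
Y_j(t)\geq d_j\bigl(y_*(t)-Ct^{\rho+\eta}\bigr),\qquad h<j\leq n\xi(t).
\end{align}
Hence $\Phi(t)\geq\Pi(y_*(t)-Ct^{\rho+\eta})-Ct^{a+\beta}$, where the last term bounds the contribution to $\Pi$ of labels above $n\xi(t)$. Combining this with \eqref{eq:up1}, \eqref{eq:yup} and Lemma \ref{lem:env}(c), we obtain
\begin{align}\label{eq:closed}
\Phi(t)=C_0y_*(t)^\alpha(1+O(\omega(t))).
\end{align}

\emph{Step 4: contraction.}
Put $\phi(s)=\Phi(s)/(As^a)$, and let $B'$ have the Beta$(a+1,2\beta)$ law. By \eqref{eq:Ab} and \eqref{eq:closed},
\begin{align}\label{eq:contr}
y_*(t)=bt^\rho\,\EE[\phi(tB')](1+O(t^\eta)),\qquad\phi(t)=\EE[\phi(tB')]^\alpha+O(\omega(t)).
\end{align}
We know that $\phi\geq c$ on $(0,t_*]$, and there is $q_0<1$ with $|x^\alpha-1|\leq q_0|x-1|$ for all $x\geq c$. Choose $\eta\leq a$ so small that $q_0\EE[(B')^{-\eta}]<1$. Let $\Delta$ be the supremum of $|\phi-1|/\omega$ over $[\eps,t_*]$, which is finite. For $s\leq\eps$ we have $|\phi(s)-1|\leq C(\eps/s)^a$, and $\EE[(B')^{-a}]<\infty$. Therefore
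\begin{align*}
\EE|\phi(tB')-1|\leq\bigl(\Delta\,\EE[(B')^{-\eta}]+C\bigr)\omega(t).
\end{align*}
By \eqref{eq:contr}, $\Delta\leq q_0\EE[(B')^{-\eta}]\Delta+C$, and so $\Delta\leq C$. This proves \eqref{eq:phi}, and shows that $y_*(t)=bt^\rho(1+O(\omega(t)))$. Then \eqref{eq:y} follows from \eqref{eq:yup} and \eqref{eq:ylow}.
\end{proof}

\section{The spine as it approaches the oldest vertices}\label{sec:spine}

Let $t_0:=\eps L$, and let $N$ be the number of individuals on the spine whose remaining time exceeds $t_0$. Put
\begin{align*}
K:=\lceil N/2\rceil,\qquad\widehat N:=\frac{2N-\kappa_1L}{\sqrt{2\kappa_2L}},\qquad
\mathcal K(I):=\Bigl\{k\geq1:\frac{4k-\kappa_1L}{\sqrt{2\kappa_2L}}\in I\Bigr\}.
\end{align*}
In this section we prove the following result.

\begin{proposition}\label{prop:tree}
Let the root have a uniform label and $m$ free slots. Then $V$ is tight as $n\to\infty$. For every $s>0$ and every half-line $I$,
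\begin{align*}
\PP(V\leq s,\,\widehat N\in I)-\Nor(I)\,\PP(V\leq s)\longrightarrow0 .
\end{align*}
\end{proposition}

We only bound the law of the spine from below, by keeping spines that alternate between old and young labels. Proposition \ref{prop:phi} will show that these carry almost all of the probability.

\subsection{Two steps along the spine}
For $k\geq0$, define a measure on $[0,t_*]$ by
\begin{align*}
\nu_k(\dd t):=\sum_{j\leq n\xi(t\vee t_0)}p_j\,\PP_j(V\in\dd t,\,K=k).
\end{align*}
The measure $\nu_0$ lives on $[0,t_0]$, and the others live on $(t_0,t_*]$. For $k\geq1$ and $t_0<t\leq t_*$, set
\begin{align*}
g_k(t):=\frac1{Aa\,\mathrm B(a,2\beta)\,t^{\rho-1}}\int_{[0,t)}(t-s)^{2\beta-1}\,\nu_{k-1}(\dd s).
\end{align*}

\begin{lemma}\label{lem:two}
Let $k\geq1$, $t_0<t\leq t_*$, $\xi(t)\leq x\leq1/2$ and $h<j\leq nx$. As inequalities between densities in $t$,
\begin{align}
\PP_j(V\in\dd t,\,K=k)&\geq\bigl(1-C\omega(t)-Cx^\theta\bigr)_+\,d_je^{-d_jy(t)}\,b\rho t^{\rho-1}g_k(t)\,\dd t,\label{eq:two}\\
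\nu_k(\dd t)&\geq\bigl(1-C\omega(t)\bigr)_+\,Aat^{a-1}g_k(t)\,\dd t .\label{eq:nu}
\end{align}
\end{lemma}

\begin{proof}
Consider spines whose second individual is a Poisson child with label $l>nx$, and whose third is a slot child. Require the label $i$ and the remaining time $s$ of the third individual to satisfy $i\leq n\xi(s\vee t_0)$. Then $i<l$ and $j<l$ automatically. If the third individual has the value $k-1$ of $K$ and the root has remaining time $t>t_0$, then the root has $K=k$.

The expected number of such two-step paths with labels $l,i$ is
\begin{align*}
\frac{mp_j}{s_l}\cdot\frac{(m-1)p_i}{s_l}=d_j\,\frac{m(m-1)}{ns_l^2}\,p_i ,
\end{align*}
and their weights have density $f_2$. We apply the Mecke formula \cite[Theorem 4.1]{LP} to the Poisson children of the root. Given the path and its continuation, with total weight $t$, the other children of the root give no lighter path with probability $1-E_{j,m}(t)$. Independently, the other children of the second individual give no lighter path with probability at least $1-E_{l,m-1}(t)$. So the left side of \eqref{eq:two} is at least
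\begin{align*}
d_j(1-E_{j,m}(t))\cdot\frac{m(m-1)}n\sum_{l>nx}\frac{1-E_{l,m-1}(t)}{s_l^2}\cdot\int_{[0,t)}f_2(t-s)\,\nu_{k-1}(\dd s)\,\dd t .
\end{align*}
Here $1-E_{j,m}(t)\geq(1-mF(t))e^{-d_jy(t)}$. Next, $E_{l,m-1}(t)\leq mF(t)+d_ly(t)$, and
\begin{align*}
y(t)\sum_{l>n\xi(t)}\frac{p_l}{s_l^2}\leq Ct^\rho\,\xi(t)^{-\chi}\log\frac1t\leq Ct^\eta .
\end{align*}
So the middle factor is at least $c_*(1-Cx^\theta-Ct^\eta)$. Finally, $c_*c_2Aa\,\mathrm B(a,2\beta)=b\rho$ by \eqref{eq:Ab}. This proves \eqref{eq:two}.

For \eqref{eq:nu}, take $x=\xi(t)$, multiply by $p_j$ and sum over $j$. Let $\bar y=bt^\rho(1+C\omega(t))$ be the upper bound for $y(t)$ in \eqref{eq:y}. Since $de^{-d\bar y}\leq1/\bar y$ for $d\geq0$, Lemma \ref{lem:env}(b) gives
\begin{align*}
\sum_{h<j\leq n\xi(t)}p_jd_je^{-d_j\bar y}\geq\Pi'(\bar y)-C\eps^at^{-\rho}-Ct^{-\beta}.
\end{align*}
By concavity, $\Pi'(\bar y)\geq(\Pi((1+\lambda)\bar y)-\Pi(\bar y))/(\lambda\bar y)$ for every $\lambda>0$. Take $\lambda=\sqrt{\omega(t)}$ and use Lemma \ref{lem:env}(c). After decreasing $\eta$, the sum is at least $\alpha(A/b)t^{-2\beta}(1-C\omega(t))$. As $\alpha\rho=a$, we obtain \eqref{eq:nu}.
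\end{proof}

\subsection{The random walk in logarithmic time}

\begin{lemma}\label{lem:renewal}
For $0<t'<t''\leq t_*$ and every half-line $I$,
\begin{align*}
\liminf_{n\to\infty}\ \inf_{t'\leq t\leq t''}\ \sum_{k\in\mathcal K(I)}g_k(t)\geq\Nor(I)-C(t'')^\eta ,
\end{align*}
where $C$ does not depend on $t'$, $t''$ or $I$.
\end{lemma}

\begin{proof}
Inserting \eqref{eq:nu} in the definition of $g_{k+1}$ gives
\begin{align}\label{eq:rec}
g_{k+1}(t)\geq\EE\bigl[(1-C\omega(tB))_+\,g_k(tB);\ tB>t_0\bigr].
\end{align}
Let $\tilde\nu$ be the image of $\nu_0/(At_0^a)$ under $s\mapsto s/t_0$. By \eqref{eq:phi} and \eqref{eq:small}, it converges weakly to $az^{a-1}\dd z$ on $[0,1]$. We have
\begin{align*}
\frac{g_1(t)}{\PP(tB\leq t_0)}=\frac{\int(1-zt_0/t)^{2\beta-1}\,\tilde\nu(\dd z)}{\int_0^1(1-zt_0/t)^{2\beta-1}az^{a-1}\,\dd z}.
\end{align*}
Fix $\lambda\in(0,1)$. For $t\geq(1+\lambda)t_0$, the functions $z\mapsto(1-zt_0/t)^{2\beta-1}$ are equicontinuous and bounded away from $0$ and $\infty$. So the ratio is at least $1-\lambda$ for all such $t$, once $n$ is large.

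Let $T_l=tB_1\cdots B_l$, where the $B_i$ are independent copies of $B$, and let $\mathsf k=\min\{l:T_l\leq t_0\}$. Iterating \eqref{eq:rec}, we find that $\sum_{k\in\mathcal K(I)}g_k(t)$ is at least
\begin{align*}
(1-\lambda)\Bigl(\PP(\mathsf k\in\mathcal K(I))-C\,\EE\sum_{l<\mathsf k}\omega(T_l)-\PP\bigl(T_{\mathsf k-1}<(1+\lambda)t_0\bigr)\Bigr).
\end{align*}
Now $\mathsf k$ is the time at which a random walk with steps $-\log B_i$ passes the level
\begin{align*}
\log(t/t_0)=\frac\theta{2\beta}L+O(\log L),
\end{align*}
uniformly in $t\in[t',t'']$. By the central limit theorem for renewal processes \cite[Chapter XI]{Feller}, $\mathsf k$ is asymptotically normal, with centring $\theta L/(2\beta\mu)=\kappa_1L/4$ and variance $\theta\sigma^2L/(2\beta\mu^3)=\kappa_2L/8$. So the first term tends to $\Nor(I)$.

The renewal measure of unit intervals is bounded, so the expected sum is at most $C(t^\eta+L^{-\eta})$. The last probability is at most the renewal measure of an interval of length $\log(1+\lambda)$ that moves off to infinity. By Blackwell's theorem its upper limit is at most $\lambda/\mu$. Let $\lambda\downarrow0$.
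\end{proof}

\subsection{From an old root to a uniform root}
For a large fixed $R$, put $J=\lfloor n/R\rfloor$ and $t_R=R^{-\theta/(4\beta)}$. Define the probability measure
\begin{align*}
\PP^R:=\frac1{s_{J+1}}\sum_{j\leq J}p_j\PP_j ,
\end{align*}
and recall that $s_{J+1}\asymp R^{-\chi}$. Below, $e_R$ denotes positive quantities that do not depend on $n$ and tend to zero as $R\to\infty$.

\begin{lemma}\label{lem:gate}
We have $\limsup_n\PP^R(V>t_R)\leq e_R$. For every half-line $I$,
\begin{align}\label{eq:gate}
\liminf_{n\to\infty}\ \inf_{s\in\mathbb R}\ \Bigl\{\PP^R(V\leq s,\,K\in\mathcal K(I))-(\Nor(I)-e_R)\,\PP^R(V\leq s)\Bigr\}\geq0 .
\end{align}
\end{lemma}

\begin{proof}
Note that $\xi(t_R)=R^{-1/4}$ and $t_R^\rho=R^{-\gamma/2}$. By \eqref{eq:y}, $Y_j(t_R)\geq d_jbt_R^\rho/2$ for $h<j\leq J$. Lemma \ref{lem:env}(d) then gives $\PP^R(V>t_R)\leq CR^{\chi-1+\gamma/2}=CR^{-\gamma/2}$, which is the first claim. In view of it, we need only prove \eqref{eq:gate} with the infimum restricted to $s\leq t_R$.

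Fix $t'\in(0,t_R)$ and let $s\in[t',t_R]$. For large $n$, \eqref{eq:y} gives $y(t)\leq\bar bt^\rho$ on $[t',t_R]$, where $\bar b=b(1+Ct_R^\eta)$. Apply \eqref{eq:two} with $x=R^{-1/4}$, together with Lemma \ref{lem:renewal}. Integrating over $t\in[t',s]$ and summing over $h<j\leq J$, we obtain
\begin{align*}
\sum_{j\leq J}p_j\PP_j(V\leq s,\,K\in\mathcal K(I))\geq(\Nor(I)-e_R)\,\Pi_J(\bar bs^\rho)-C(t')^a-C\eps^a .
\end{align*}
In the other direction, \eqref{eq:E} gives
\begin{align*}
\Phi_J(s)\leq C\eps^a+\Pi_J(\bar bs^\rho)+m\sum_{h<j\leq J}p_jO_j(s).
\end{align*}
By $O_j\leq F$ and \eqref{eq:small}, the last sum is at most $Cs^\eta\min\{R^{-\chi},s^a\}$. By Lemma \ref{lem:env}(d), this is at most $e_R\Pi_J(\bar bs^\rho)$. Hence the expression in braces in \eqref{eq:gate} is at least $-CR^\chi((t')^a+\eps^a)$. The same bound holds for $s<t'$, since then $\Phi_J(s)\leq C(t')^a$. Let $n\to\infty$ and then $t'\downarrow0$.
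\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:tree}]
The root has label at most $J$ with probability at most $1/R$, and we work on the complementary event. Call an individual a \emph{gate} if it is the first on its ancestral line with label at most $J$. Every gate is a slot child, and the spine passes through exactly one gate. Condition on the tree cut at the gates, without revealing the labels of the gates. The subtrees of the gates are then independent, with law $\PP^R$.

Follow one free slot repeatedly from the root. Each step reaches a gate with probability at least $cR^{-\chi}$, so for fixed $R$ this line reaches a gate at a tight time. By Lemma \ref{lem:gate},
\begin{align*}
\lim_{s\to\infty}\limsup_{n\to\infty}\PP(V>s)\leq e_R+1/R .
\end{align*}
As $R$ is arbitrary, $V$ is tight.

Let $Z_l$ be the sum of $1+d_j$ over the labels $j$ of the non-gate individuals in generation $l$ of the cut tree. We have $\EE Z_0\leq2$. We also have $\EE Z_{l+1}\leq C_R\EE Z_l$, because
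\begin{align*}
s_j\geq cR^{-\chi}\ \text{ for }j>J,\qquad\sum_{i>J}p_id_i\leq CR^\theta,\qquad\frac1n\sum_kd_k=1 .
\end{align*}
Each individual has at most $m$ gates as children. Writing $|x|$ for the generation of $x$, we deduce from \eqref{eq:Ffacts} that
\begin{align}\label{eq:gates}
\sup_n\,\EE\sum_{\text{gates }x}|x|\,\mathbf 1\{\mathsf t_x\leq s\}\leq C\sum_{l\geq1}l\,C_R^lF_l(s)<\infty .
\end{align}

Almost surely, the spine passes through the gate $x$ and $V\leq s$ if and only if
\begin{align*}
V_x\leq\min\Bigl\{s,\ \min_{\text{gates }x'\neq x}(\mathsf t_{x'}+V_{x'})\Bigr\}-\mathsf t_x .
\end{align*}
The right side is independent of the subtree of $x$. Apply \eqref{eq:gate} to each gate with $\mathsf t_x\leq s$ and sum, using \eqref{eq:gates} to control the errors. If $K_*$ denotes the value of $K$ for the gate on the spine, this gives
\begin{align*}
\PP(V\leq s,\,K_*\in\mathcal K(I))\geq\Nor(I)\,\PP(V\leq s)-e_R-1/R-o(1).
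\end{align*}
The difference $|N-2K_*|$ is at most one plus the generation of that gate, which is tight on $\{V\leq s\}$ by \eqref{eq:gates}. Shrink $I$ slightly, let $n\to\infty$, and then let $R\to\infty$. We obtain
\begin{align*}
\liminf_{n\to\infty}\bigl\{\PP(V\leq s,\,\widehat N\in I)-\Nor(I)\,\PP(V\leq s)\bigr\}\geq0 .
\end{align*}
The same inequality for the complement of $I$ completes the proof.
\end{proof}

\section{Proof of Theorem \ref{thm:light}: Light geodesics have few edges}\label{sec:light}

We return to the graph. For $1\leq J\leq n$, let $U_J:=\{j\leq n:w_j\geq J^{-\gamma}\}$. These sets increase with $J$ and contain vertex $1$. We shall use that
\begin{align}\label{eq:U}
|U_J|\leq CJ^2,\qquad\sum_{j\notin U_J}w_j^2\leq CJ^{-\theta},\qquad\sum_{j\in U_J}p_j\geq c(J/n)^\chi ,
\end{align}
and that $U_J\subset[n/2]$ if $J\leq n/L^3$. All of these follow from Lemma \ref{lem:env}(a). For the second bound, treat $j\leq J$ and $j>J$ separately. For the third, note that $\sum_{j\in U_J}w_j\geq S_{J'}-J'J^{-\gamma}$, and take $J'$ to be a small multiple of $J$.

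\subsection{Counting light paths}

\begin{lemma}\label{lem:count}
Let $U\subset[n]$ and $t>0$. Consider self-avoiding paths of weight at most $t$ whose endpoints are in $U$ and whose interior vertices are outside $U_J$. For $l\geq2$, the expected number of such paths with $l$ edges is at most
\begin{align}\label{eq:count}
C|U|J^\theta\Bigl(\frac{Ct}{l\eps_J}\Bigr)^{\beta l}.
\end{align}
Consequently, if $Q\geq2\vee|U|J^\theta$, then with probability at least $1-C/Q$ all such paths have at most $C(t/\eps_J+\log Q)$ edges. For $J=1$, both statements hold with no restriction on the interior vertices.
\end{lemma}

\begin{proof}
Let $\mathsf K(i,j)=mp_{i\wedge j}/s_{i\vee j}$ for $i\neq j$, and $\mathsf K(i,i)=0$. Let $\mathsf K_J$ be the restriction of $\mathsf K$ to the complement of $U_J$. Bounding operator norms by Hilbert--Schmidt norms, and using \eqref{eq:U}, we get
\begin{align*}
\|\mathsf K_J\|^2\leq2m^2\sum_{j\notin U_J}p_j^2\sum_{k\geq2}s_k^{-2}\leq C(n/J)^\theta=C\eps_J^{-2\beta},\qquad\|\mathsf K\|^2\leq Cn^\theta .
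\end{align*}
The edges of a path come from distinct slots, which are independent. So the expected number of paths is at most $|U|\,\|\mathsf K\|^2\|\mathsf K_J\|^{l-2}F_l(t)$, and \eqref{eq:count} follows from \eqref{eq:Ffacts}. When $J=1$ we may use $\mathsf K$ in place of $\mathsf K_J$. For $l\geq Ct/\eps_J$, the bound \eqref{eq:count} is at most $CQe^{-\beta l}$. Summing over those $l$ that also exceed $(2/\beta)\log Q$ gives the second statement.
\end{proof}

\subsection{Geodesics between hubs}
We use the following decomposition. Let $U\subset U'$, and take a path with both endpoints in $U'$. Remove the subpath between its first and last visits to $U$, if it visits $U$. What remains consists of at most two paths, each with endpoints in $U'$ and interior outside $U$.

\begin{lemma}\label{lem:hubs}
Let $J_*$ be a power of $2$ with $J_*\to\infty$ and $J_*\leq nL^{-3/\theta}$, and set $\ell=(\log J_*)^{1/(2\beta)}$. With high probability:
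\begin{enumerate}
\item[(a)] for every power of two $J\leq J_*$, any two vertices of $U_J$ are at weighted distance at most $C\eps_J\ell$;
\item[(b)] every geodesic with both endpoints in $U_{J_*}$ has at most $C(\ell+\log J_*)\log J_*$ edges.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $2J\leq J_*$, $j\in U_{2J}$ and $t\leq1$. For $k>n/2$, consider the event that the first slot of $k$ points to $j$, the second points into $U_J$, and both have weight at most $t/2$. These events are independent over $k$. By \eqref{eq:U}, the sum of their probabilities is at least
\begin{align*}
cn\cdot J^{-\gamma}n^{-\chi}\cdot(J/n)^\chi\,t^{2\beta}=c(t/\eps_J)^{2\beta}.
\end{align*}
Take $t=C\eps_J\ell$, which is at most $1$ by the assumption on $J_*$. For large $C$, the probability that none of the events occurs is at most $J_*^{-3}$. The same estimate joins each $j\in U_1$ to vertex $1$ with weight at most $C\eps_1\ell$. Take a union bound over $J$ and $j$, and sum the geometric series of the $\eps_J$. This shows that every vertex of $U_J$ is within $C\eps_J\ell$ of vertex $1$, which proves (a).

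For (b), apply the decomposition successively to the sets $U_{J_*}\supset U_{J_*/2}\supset\cdots\supset U_1$. The two pieces left at the step from $U_{2J}$ to $U_J$ are geodesics between vertices of $U_{2J}$. By (a), they have weight at most $C\eps_J\ell$, and their interiors avoid $U_J$. The innermost piece has endpoints in $U_1$ and weight at most $C\eps_1\ell$. Apply Lemma \ref{lem:count} with $Q=CJ_*^3$ at each of the $O(\log J_*)$ scales. With high probability, every piece has at most $C(\ell+\log J_*)$ edges.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:light}]
For (a), let $J_*$ be the largest power of $2$ not exceeding $nL^{-3/\theta}$. Decompose the geodesic with $U'=[n]$ and $U=U_{J_*}$. Lemma \ref{lem:hubs}(b) bounds the number of edges in the middle piece. By Lemma \ref{lem:count} with $Q=n^2$, each outer piece has at most $C(L/\eps_{J_*}+L)$ edges. Both bounds are at most a fixed power of $L$.

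For (b), let $t=\eps_1L^q$, and let $J_*$ be the smallest power of $2$ that is at least $L^{4\beta q/\theta}$. Then $t/\eps_J\leq J^{-\theta/(4\beta)}$ for all $J\geq J_*$. Put $J_i=J_*^{2^i}$, and let $i_*=O(\log L)$ be the last index with $J_i<n$. Decompose the geodesic along
\begin{align*}
[n]\supset U_{J_{i_*}}\supset\cdots\supset U_{J_0}.
\end{align*}
The set preceding $U_{J_i}$ in this chain has at most $CJ_i^4$ elements. By \eqref{eq:count}, the expected number of possible pieces at this step with at least $28/\theta$ edges is at most
\begin{align*}
\sum_{l\geq28/\theta}CJ_i^5\bigl(CJ_i^{-\theta/4}\bigr)^l\leq C/J_i .
\end{align*}
The sum of these bounds over $i$ tends to zero. So, with high probability, the outer pieces have $O(\log L)$ edges in total. By Lemma \ref{lem:hubs}(b), the innermost piece has at most a fixed power of $\log L$ edges.

For (c), the lower bound on $w_j$ in Lemma \ref{lem:env}(a) shows that $[L^q]\subset U_{J_*}$ for some $J_*$ bounded by a fixed power of $L$. Now apply Lemma \ref{lem:hubs}(a).
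\end{proof}

\section{Proof of Theorem \ref{thm:main}: Joining the two spines}\label{sec:join}

Let $\pi$ be the geodesic from $u$ to $v$. Let $\pi_u$ and $\pi_v$ be the lightest paths from $u$ and from $v$ to the set $[h]$, and let $V_u$ and $V_v$ be their weights. We first couple $\pi_u$ and $\pi_v$ with two independent spines, and then compare them with $\pi$.

\subsection{The population born before the spine is complete}
Take two independent branching processes whose roots have uniform labels and $m$ free slots. Stop each at the birth of its first terminal individual. The \textbf{record} consists of the two resulting finite trees, with their labels, their edge weights and the slot used by each edge. We ignore the event that a root is terminal, which has probability $O(h/n)$.

For a non-terminal recorded individual $x$, let $r_x$ be the time from its birth until its process is stopped. Write $s_x$ and $d_x$ for the values of $s$ and $d$ at its label. Summing over all such individuals, define
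\begin{align*}
\sS=\sum_x\frac1{s_x},\qquad\sS_F=\sum_x\frac{F(r_x)}{s_x},\qquad\sD=\sum_xd_x,\qquad\sD_F=\sum_xd_xF(r_x).
\end{align*}
Put $M=n/h$. We call a record \emph{good} if its non-terminal labels are all distinct and
\begin{align}\label{eq:good}
\sS\leq2L^2M^{1/2},\qquad\sS_F\leq2LM^\chi,\qquad\sD\leq2LM^\gamma,\qquad\sD_F\leq2LM^{1/2}.
\end{align}

\begin{lemma}\label{lem:good}
The record is good with high probability.
\end{lemma}

\begin{proof}
First consider a single process, in the filtration that reveals each individual at its birth. Let $\sS(t),\sS_F(t),\sD(t),\sD_F(t)$ be the corresponding sums over non-terminal individuals born by time $t$, with $r_x$ replaced by $t-\mathsf t_x$. Let $Z(t)$ be the number of these individuals. All five processes are zero at negative times. Put $\mathcal H=-\log(1-F)$ and
\begin{align*}
\sC(t):=\sum_{x:\,\mathsf t_x\leq t}\frac1{s_x}\sum_{\text{free slots of }x}\mathcal H\bigl((t-\mathsf t_x)\wedge X\bigr),
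\end{align*}
where $x$ is non-terminal and $X$ is the weight of the slot. Births of slot children with label $i$ have intensity at most $p_i\,\dd\sC$, with equality for $i\leq h$. Births of Poisson children with label $k$ have intensity at most $m\,\dd\sD_F/(ns_k)$.

Only one terminal individual is born by time $V$, so $\EE\,\sC(V)\leq CM^\chi$. We have $F(r)\leq\mathcal H(r\wedge X)+\mathbf 1\{X\leq r\}$, and the first term on the right is the compensator of the second. Every individual has a free slot, so
\begin{align*}
\EE\,\sS_F(V)\leq2\,\EE\,\sC(V)\leq CM^\chi .
\end{align*}
The process $\sD_F$ is continuous. Let $T$ be the minimum of $V$ and the time at which $\sD_F$ reaches $LM^{1/2}$. The intensity bounds and Lemma \ref{lem:env}(b) give
\begin{align*}
\EE\,\sD(T)&\leq1+CM^{\chi+\theta}+CL^2M^{1/2}\leq CM^\gamma,\\
\EE\,\sS(T)&\leq C+CLM^\chi+CLM^{1/2}\leq CLM^{1/2}.
\end{align*}

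We claim that $T=V$ with high probability. By \eqref{eq:Ffacts},
\begin{align*}
\sD_F(T)\leq C\sD_F(T-\eps)+C\eps^\beta\sD(T).
\end{align*}
Labels above $n/2$ have $d_x\leq CL$, so they contribute at most $CL\sS_F(t)$ to $\sD_F(t)$. The contribution of the other labels is at most $\hat Z(t)$, the compensator of the number of Poisson births. The process $\exp\{\frac12\hat Z-Z\}$ is a supermartingale, because $1-e^{-1}>\frac12$. So with probability at least $1-1/n$, we have $\hat Z(t)\leq2Z(t)+2L$ for all $t$. Finally, $Z(T-\eps)\leq\sS_F(T)/F(\eps)$ and $\eps^\beta=M^{-\theta/2}$. Thus, with high probability,
\begin{align*}
\sD_F(T)\leq C\bigl(M^{\theta/2}\sS_F(T)+L+M^{-\theta/2}\sD(T)\bigr).
\end{align*}
The right side has mean at most $CM^{1/2}$, since $\chi+\theta/2=\gamma-\theta/2=1/2$. Markov's inequality proves the claim. It then also gives \eqref{eq:good} with high probability, as well as $\sC(V)\leq LM^\chi$.

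Now run the two processes one after the other, and let $\sC$ be the sum of their final values of $\sC(\cdot)$. Count the non-terminal births whose label has already appeared. The compensator of this count ends at a value of at most $(\sC\,\sD+m\,\sD_F\sS)/n$, which is $O(L^3/h)=o(1)$ with high probability. Stopping the compensator at a small constant shows that the count is zero with high probability. The second root repeats a label with conditional probability at most $\sS/n$, where $\sS$ is computed from the first tree. This too is $o(1)$ with high probability.
\end{proof}

\subsection{Coupling with the graph}

\begin{proposition}\label{prop:couple}
The weighted graph can be coupled with the two branching processes so that, with high probability, $\pi_u$ and $\pi_v$ are the two spines, with the same weights, and $W_n\geq V_u+V_v$.
\end{proposition}

\begin{proof}
Fix a good record and identify its individuals with their labels. Set $r_j=0$ if $j$ is terminal or does not appear. Each recorded edge uses a slot of its younger endpoint. These slots are distinct, and we call all other slots \emph{unused}. Let $\mathcal E$ be the event in the graph that:
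\begin{itemize}
\item $u$ and $v$ are the two roots;
\item each used slot has its recorded target and weight;
\item each unused slot of a vertex $k$, with target $j$, has weight greater than $r_k+r_j$.
\end{itemize}
Consider the function equal to $r_j$ on the first tree, to $-r_j$ on the second, and to $0$ elsewhere. On $\mathcal E$, its increment across any edge is at most the weight of the edge, with equality on recorded edges. It follows that $W_n\geq r_u+r_v$, that $V_u=r_u$ and $V_v=r_v$, and that each recorded tree consists of the geodesics from its root to the vertices closer than $[h]$, together with $\pi_u$ or $\pi_v$. In particular the graph determines the record almost surely, so the events $\mathcal E$ for different records are disjoint.

We compare the density of $\mathcal E$, as a function of the recorded weights, with the density of the record under the branching processes. Both contain the factor $n^{-2}$. Both contain a factor $(p_j/s_k)f(X)$ for each recorded edge from a slot of $k$ to $j$ with weight $X$. Let
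\begin{align*}
\lambda_k:=\sum_{j<k}\frac{p_j}{s_k}F(r_j)\leq\frac{\sD_F}{ns_k}.
\end{align*}
For the branching processes, the remaining factors are $\exp\{-m\sum_k\lambda_k\}$ and a factor $1-F(r_k)$ for each unused slot of each recorded $k$. For the graph, there remains a factor $\sum_{j<k}(p_j/s_k)(1-F(r_k+r_j))$ for each unused slot of each $k$.

If $r_k=0$, the last factor equals $1-\lambda_k$. Otherwise we use
\begin{align*}
F(r_k+r_j)-F(r_k)\leq C(1-F(r_k))\bigl(F(r_k)+F(r_j)\bigr).
\end{align*}
This is trivial when $F(r_k)\geq1/2$, and follows from \eqref{eq:Ffacts} when $F(r_k)<1/2$. The left side vanishes if $r_j=0$. So the factor is at least $(1-F(r_k))(1-\lambda_k')$, where
\begin{align*}
\lambda_k':=\frac{C}{ns_k}\bigl(F(r_k)\sD+\sD_F\bigr).
\end{align*}
Since $(1-\lambda)e^\lambda\geq1-\lambda^2$ for $0\leq\lambda\leq1$, the ratio of the two densities is at least
\begin{align*}
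1-m\sum_k\lambda_k^2-m\sum_{k:\,r_k>0}\lambda_k'\geq1-\frac Cn\bigl(\sD_F^2+\sS_F\sD+\sS\,\sD_F\bigr)\geq1-\frac{CL^3}h .
\end{align*}
This tends to one, uniformly over good records. By Lemma \ref{lem:good}, a maximal coupling has the required properties.
\end{proof}

\subsection{Nearly optimal paths use the same heavy edges}

\begin{lemma}\label{lem:gap}
Let $0<g<t\leq1$ and $k\geq1$. Call an edge of $\pi$ \emph{avoidable} if it has weight at least $t$ and some walk from $u$ to $v$ of weight at most $W_n+g$ does not use it. Then
\begin{align*}
\PP(H_n\leq k\text{ and $\pi$ has an avoidable edge})\leq Ckg/t .
\end{align*}
\end{lemma}

\begin{proof}
Condition on the graph, on $u$ and $v$, and on all weights except the weight $X$ of a given edge $e$. There is $\Theta\in[0,\infty]$ such that, almost surely, $e\in\pi$ if and only if $X<\Theta$. On this event $\pi$ does not depend on $X$, and the lightest walk avoiding $e$ has weight $W_n+\Theta-X$. So $e$ is avoidable only if $\max\{t,\Theta-g\}\leq X<\Theta$. By \eqref{eq:Ffacts}, this has probability at most $C(g/t)F(\Theta)$. Therefore
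\begin{align*}
\PP(e\text{ is avoidable},\,H_n\leq k)\leq C(g/t)\,\PP(e\in\pi,\,H_n\leq k),
\end{align*}
and we sum over $e$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
All assertions in the next three paragraphs hold with high probability. By Theorem \ref{thm:light}(c), the endpoints of $\pi_u$ and $\pi_v$ in $[h]$ are joined by a path of weight at most $g:=\eps_1L^{q_1}$, for some constant $q_1$. Together with Proposition \ref{prop:couple}, this gives
\begin{align}\label{eq:W}
V_u+V_v\leq W_n\leq V_u+V_v+g .
\end{align}
By Propositions \ref{prop:tree} and \ref{prop:couple}, $W_n$ is tight. So Theorem \ref{thm:light}(a) gives $H_n\leq L^{q_2}$ for some constant $q_2$.

Apply Lemma \ref{lem:gap} with $k=L^{q_2}$ and $t=gL^{q_2+1}$. The walk formed by $\pi_u$, the joining path and $\pi_v$ has weight at most $W_n+g$, so it contains every edge of $\pi$ with weight at least $t$. The joining path has weight less than $t$. Hence each such edge lies on $\pi_u$ or on $\pi_v$.

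Let $\pi_u'$ be the longest common initial segment of $\pi$ and $\pi_u$, and define $\pi_v'$ in the same way from $v$. By uniqueness of geodesics, every edge common to $\pi$ and $\pi_u$ lies on $\pi_u'$, and likewise for $v$. By \eqref{eq:W}, the weights of $\pi_u'$ and $\pi_v'$ sum to at most $W_n$, so these segments share no edge. The part of $\pi$ between them has only edges lighter than $t$, so its weight $z$ is at most $tL^{q_2}$. The parts of $\pi_u$ and $\pi_v$ beyond $\pi_u'$ and $\pi_v'$ have total weight
\begin{align*}
V_u+V_v-(W_n-z)\leq z .
\end{align*}
These three paths are geodesics of weight at most $\eps_1$ times a power of $L$. So are the final parts of $\pi_u$ and $\pi_v$ on which the remaining time is at most $t_0$. Theorem \ref{thm:light}(b) applies to all five. If $N$ and $N'$ are the counts of Section \ref{sec:spine} for the two spines, we conclude that
\begin{align*}
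H_n=N+N'+o(\sqrt L),\qquad\text{that is,}\qquad\widehat H_n=\frac{\widehat N+\widehat N'}{\sqrt2}+o(1).
\end{align*}

The pairs $(V,\widehat N)$ and $(V',\widehat N')$ from the two branching processes are independent and identically distributed. By Proposition \ref{prop:tree}, every subsequence has a further subsequence along which $(V,\widehat N)$ converges in distribution to a pair with independent coordinates, the second being standard normal. By \eqref{eq:W}, the same is true of $(W_n,\widehat H_n)$. This proves the theorem for the fixed environment, and averaging over the environment completes the proof.
\end{proof}

\end{document}
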